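\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hlk}[1]{{}^R\cH^{(l),(k)}_{#1}}
\newcommand{\Llk}[1]{{}^RL^{(l),(k)}_{#1}}

\title[Lyndon coordinates on Cohen groups]{Lyndon coordinates on Cohen groups and natural coalgebra transformations of tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Grbi\'c and Wu which identifies the Cohen groups and their generalizations, over any commutative ring, with groups of natural coalgebra transformations of tensor algebras. The inverse isomorphism is written down explicitly. Each transformation is an ordered product of commutators whose exponents are its own coefficients at Lyndon words.
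\end{abstract}

\maketitle

\section{Introduction}

Natural maps between loop suspensions give rise, in homology, to natural coalgebra maps between tensor algebras. Cohen~\cite{Cohen} introduced groups defined by generators and relations in order to calculate with such maps. These groups were generalized by Wu~\cite{Wu}, and Selick and Wu~\cite{SW} used them to decompose loop suspensions. Grbi\'c and Wu~\cite{GW} showed that they describe the natural coalgebra transformations completely, and in~\cite{GW2} applied them to Hopf invariants and exponent problems. Our goal is a direct proof of the description in~\cite{GW}.

Let $R$ be a commutative ring with identity. The variable $V$ ranges over ungraded free $R$--modules, and naturality refers to all linear maps between them. The tensor algebra $T(V)$ is a Hopf algebra with $V$ primitive. It has the subcoalgebras
\[
J_n(V)=\bigoplus_{j\le n}V^{\otimes j},\qquad C(V)=J_1(V)=R\oplus V .
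\]
In $T(V^{\otimes k})$ and $J_n(V^{\otimes k})$ it is the elements of $V^{\otimes k}$ that are primitive; this module is also written $V^{\wedge k}$ in~\cite{GW}. Comultiplications are denoted by $\psi$. We write $\Hom_R$ for natural linear transformations and $\Coalg$ for natural coalgebra transformations. Both are multiplied by convolution, that is, $f*g$ is $(f\otimes g)\circ\psi$ followed by the product of the target.

\begin{thm}[Grbi\'c and Wu]\label{main}
For $k,l\ge1$ and $0\le n\le\infty$ there are isomorphisms of groups
\begin{enumerate}
\item $K_n^R(k)\cong\Coalg(C(-)^{\otimes n},T(-^{\otimes k}))$;
\item $\Hlk{n}\cong\Coalg(J_n(-^{\otimes l}),T(-^{\otimes k}))$.
\end{enumerate}
\end{thm}

The groups on the left are defined in Section~\ref{groups}. Since
\[
K_n^R=K_n^R(1),\qquad {}^R\cH_n^{(l)}={}^R\cH_n^{(l),(1)},\qquad \cH_n^R={}^R\cH_n^{(1),(1)},
\]
the statement comprises Theorems 1.4, 1.5 and 1.6 of~\cite{GW}. One condition in the printed definition of ${}^R\cH_n^{(l)}$ and $\Hlk{n}$ has to be corrected, as (2) is false if that condition is read literally. We give the correction in Section~\ref{groups} and identify the literal group at the end of the paper. The algebra isomorphisms and faithful representations of~\cite{GW} are obtained along the way.

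Part (2) is a formal consequence of part (1), and part (1) is proved by giving both sides the same coordinates. Let $\cL$ be the set of words without repeated indices that begin with their smallest letter. We construct maps
\[
R^{\cL}\xrightarrow{\ P\ }K_n^R(k)\xrightarrow{\ e\ }\Coalg(C(-)^{\otimes n},T(-^{\otimes k}))\xrightarrow{\ \lambda\ }R^{\cL},
\]
where $P$ multiplies commutators in a particular order and $\lambda$ reads off coefficients. The map $P$ is onto, the map $\lambda$ is one-to-one, and the composite is the identity. Therefore all three maps are bijections, and $e^{-1}=P\lambda$.

The proof in~\cite{GW} treats injectivity and surjectivity separately. Injectivity comes from the quotients of the lower central series. Surjectivity uses a skeletal filtration and a calculation of the multilinear primitives, made first over $\Z$ and $\Z/p$ and then transferred to $R$. The passage to $J_n$ quotes two kernel calculations, of Cohen and of Selick and Wu. None of these steps is needed here. We use no Lie algebra theory, we treat all $R$ and $k$ at once, and no result is quoted.

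The separate ingredients have a long history. For $R=\Z$ and $k=1$ the Cohen group is Milnor's reduced free group, and its expansion $x_i\mapsto1+y_i$ and the use of the abelian normal closure of a generator go back to~\cite{Milnor}; see also~\cite{HL}. In that case Darn\'e~\cite{Darne} proves faithfulness through the associated Lie ring, and Audoux~\cite{Audoux} studies the coefficients of the expansion as functions on the group. Closest to our treatment of the group is that of Graff~\cite{Graff}, again for $R=\Z$ and $k=1$. He obtains a normal form in the same commutators, for any order, using a Jacobi-type identity for existence and induction on weight for uniqueness.

On the coalgebra side, Proposition~\ref{linear} is due to Selick and Wu~\cite{SW} and Grbi\'c and Wu~\cite{GW}, and the shuffle criterion is Ree's~\cite{Ree}. Lemma~\ref{determined} is the repetition-free case of the fact that Lyndon words generate the shuffle algebra~\cite{CFL,Radford}. Its linear version, and the duality between Lyndon words and left-normed brackets, are familiar in connection with the Kleiss--Kuijf relations~\cite{FMM}. Our product formula is of the same kind as Sch\"utzenberger's factorization of group-like series in characteristic zero~\cite{Reutenauer}; compare~\cite{Nakamura}. What we add is the observation that, with the right order of factors, the exponents \emph{equal} the coefficients, and that this one identity yields both halves of the theorem.

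The paper is arranged as follows. Section~\ref{groups} defines the groups and shows that $P$ is onto. Section~\ref{algebras} describes the natural linear transformations and represents the groups in them. Part (1) of Theorem~\ref{main} is proved for finite $n$ in Section~\ref{coalgebras}. Part (2) and the case $n=\infty$ are deduced in Section~\ref{james}.

\section{Cohen groups and Lyndon words}\label{groups}

Fix $k\ge1$ and a finite $n\ge0$, and put $\underline n=\{1,\dots,n\}$. A \emph{letter} is a $k$--tuple $a=(i_1,\dots,i_k)$ of indices from $\underline n$. A word $w=a_1\cdots a_t$ is \emph{admissible} if its $kt$ indices are distinct, and $\supp w$ is the set of its indices. The empty word $\varnothing$ is admissible. Group commutators are $[g,h]=g^{-1}h^{-1}gh$. Iterated commutators are left-normed, and $[g]=g$.

\begin{defn}\label{defK}
For each letter $a$ take a copy $\{x_a^r\mid r\in R\}$ of the additive group of $R$. The \emph{Cohen group} $K_n^R(k)$ is the free product of these copies modulo the following relations, for all $t\ge1$:
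\begin{enumerate}
\item $[x_{a_1}^{r_1},\dots,x_{a_t}^{r_t}]=1$ if $a_1\cdots a_t$ is not admissible;
\item $[x_{a_1}^{r_1},\dots,x_{a_t}^{r_t}]=[x_{a_1}^{s_1},\dots,x_{a_t}^{s_t}]$ if $r_1\cdots r_t=s_1\cdots s_t$.
\end{enumerate}
\end{defn}

The generator $x_a=x_a^1$ is written $\{x_{i_1}|\cdots|x_{i_k}\}$ in~\cite{GW}. For a nonempty word $w=a_1\cdots a_t$ we introduce the symbol $x_w^r=[x_{a_1}^r,x_{a_2},\dots,x_{a_t}]$. The relations give
\begin{equation}\label{rel}
[x_w^r,x_b^s]=x_{wb}^{rs},\qquad\qquad x_w^r=1\ \text{ if $w$ is not admissible}.
\end{equation}

For $D\subseteq\underline n$, let $z_D$ be the endomorphism of $K_n^R(k)$ that kills $x_a^r$ if $a$ has an index in $D$ and fixes the other generators. Let
\[
p_D\colon K_n^R(k)\lra K_{n-|D|}^R(k)
\]
kill the same generators and renumber the remaining indices in order. Both maps respect the relations, since a commutator with a trivial entry is trivial.

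\begin{defn}\label{defH}
Divide $\{1,\dots,ln\}$ into $n$ consecutive \emph{blocks} $B_1,\dots,B_n$ of size $l$. The group $\Hlk{n}$ consists of the elements $g\in K_{ln}^R(k)$ such that
\begin{gather}
z_{\{i\}}(g)=z_{B_j}(g)\qquad\text{for all $j$ and all $i\in B_j$},\label{smash}\\
p_{B_1}(g)=\dots=p_{B_n}(g).\label{equalizer}
\end{gather}
\end{defn}

For $l=1$ condition \eqref{smash} is empty, so that $\cH_n^R$ is Cohen's equalizer of the projections $K_n^R\to K_{n-1}^R$. The groups with $n=\infty$ are inverse limits and are treated in Section~\ref{james}.

\begin{rem}
Condition \eqref{smash} says that killing one index of a block has the same effect as killing the block. It expresses factorization through a smash product in each block, which is the purpose stated in \cite[Section 2]{GW2}. The definition printed in~\cite{GW} asks instead that $p_{\{i\}}(g)=1$ for every $i$. This agrees with \eqref{smash} for $n=1$, but in general it is too strong. For $k=l=1$ it does not give back $\cH_n^R$.
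\end{rem}

Now choose a total order on the letters. A \emph{Lyndon word} will mean a nonempty admissible word whose first letter is its smallest. List the set $\cL$ of Lyndon words so that \emph{the first letters weakly decrease}, with ties broken arbitrarily. Define the function
\[
P\colon R^{\cL}\lra K_n^R(k),\qquad P\bigl((r_w)\bigr)=\prod_{w\in\cL}x_w^{r_w},
\]
where the factors are taken in the listed order.

\begin{lem}\label{onto}
The function $P$ is onto.
\end{lem}

\begin{proof}
Fix a letter $a$, and let $U_a$ be the subgroup generated by the $x_b^s$ with $b\ge a$. Let $W_a$ be the set of words that begin with $a$ and contain no smaller letter. Let $N_a\subseteq U_a$ be generated by the $x_w^r$ with $w\in W_a$. By \eqref{rel},
\[
x_b^{-s}\,x_w^r\,x_b^s=x_w^r\,x_{wb}^{rs},
\]
so $N_a$ is normal in $U_a$.

For $w\in W_a$ the word $wa$ is not admissible. Hence each $x_a^s$ lies in the centre $Z$ of $N_a$. The centre of a normal subgroup is normal, so $[g,x_b]\in Z$ whenever $g\in Z$ and $b\ge a$. By induction on the length of $w$, all the generators $x_w^r$ of $N_a$ lie in $Z$. Thus $N_a$ is abelian.

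It follows that $g\mapsto[g,x_b]=g^{-1}(x_b^{-1}gx_b)$ is an endomorphism of $N_a$, and the same induction gives $x_w^{r+s}=x_w^rx_w^s$. The admissible words in $W_a$ are the Lyndon words beginning with $a$. Therefore every element of $N_a$ is a product $\prod x_w^{r_w}$ over these words, taken in the listed order.

Finally, let $a_1>\dots>a_m$ be all the letters. Then $U_{a_1}=N_{a_1}$, and $U_{a_j}=U_{a_{j-1}}N_{a_j}$ by normality. Hence $K_n^R(k)=N_{a_1}\cdots N_{a_m}$.
\end{proof}

\section{Cohen algebras and natural linear transformations}\label{algebras}

In this section natural linear transformations are written as linear combinations of admissible words, and the Cohen group is mapped to the resulting algebra.

\begin{defn}
The \emph{Cohen algebra} $A_n^R[k]$ is the free $R$--module with a basis $y_w$ indexed by the admissible words. Its product is $y_uy_{u'}=y_{uu'}$, where $y_w=0$ if $w$ is not admissible. We write its elements as $f=\sum_wf(w)y_w$.
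\end{defn}

Let $v_1,\dots,v_n\in V$. For $S\subseteq\underline n$, let $v_S\in C(V)^{\otimes n}$ be the tensor with $v_i$ in each position $i\in S$ and $1$ elsewhere. Such tensors span a summand $V_S\cong V^{\otimes|S|}$, and
\begin{equation}\label{psi}
C(V)^{\otimes n}=\bigoplus_SV_S,\qquad \psi(v_S)=\sum_{S=S'\sqcup S''}v_{S'}\otimes v_{S''}.
\end{equation}
For a letter $a=(i_1,\dots,i_k)$ put $v_a=v_{i_1}\otimes\dots\otimes v_{i_k}$. For a word $w=a_1\cdots a_t$ put $v_w=v_{a_1}\cdots v_{a_t}\in T(V^{\otimes k})$. If the $v_i$ form a basis, the $v_w$ are linearly independent.

\begin{proposition}\label{linear}
The formula
\[
\theta(f)(v_S)=\sum_{w\ \mathrm{admissible},\ \supp w=S}f(w)\,v_w
\]
defines an isomorphism of algebras
\[
\theta\colon A_n^R[k]\lra\Hom_R(C(-)^{\otimes n},T(-^{\otimes k})).
\]
\end{proposition}

\begin{proof}
The formula is multilinear in the $v_i$ with $i\in S$, and natural. By \eqref{psi}, $\theta$ takes products to convolutions. Taking the $v_i$ to be a basis shows that $\theta$ is injective.

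Let $\phi$ be a natural linear transformation and fix $S$. Take $V$ to have basis $\{v_i\mid i\in S\}$, and regard $F=\phi(v_S)\in T(V^{\otimes k})\subseteq T(V)$ as a noncommutative polynomial in the $v_i$. By naturality, the value of $\phi$ on $v_S$ for any other module and any other vectors is obtained by substitution in $F$. So $F$ is additive in each variable.

Substituting $0$ for $v_i$ shows that every monomial of $F$ contains $v_i$. Now substitute $v_i+v_i'$, where $v_i'$ is a new basis vector. If a monomial of $F$ contained $v_i$ more than once, the result would have a monomial containing both $v_i$ and $v_i'$, with the same nonzero coefficient. This contradicts additivity. Hence every monomial of $F$ is $v_w$ for an admissible word $w$ with support $S$, and $\theta$ is onto.
\end{proof}

Define the iterated brackets $Y_w\in A_n^R[k]$ by $Y_a=y_a$ and $Y_{wb}=Y_wy_b-y_bY_w$. Two properties follow at once by induction on length.
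\begin{itemize}
\item[(Y1)] Every monomial of $Y_w$ is a rearrangement of $w$. In particular, $Y_w=0$ if $w$ is not admissible.
\item[(Y2)] If $w$ is admissible, the only monomial of $Y_w$ that begins with the first letter of $w$ is $y_w$, and its coefficient is $1$.
\end{itemize}

\begin{lem}\label{rho}
There is a homomorphism $\rho$ from $K_n^R(k)$ to the units of $A_n^R[k]$ such that $\rho(x_w^r)=1+rY_w$ for every nonempty word $w$.
\end{lem}

\begin{proof}
Since $y_a^2=0$, the assignment $x_a^r\mapsto1+ry_a$ defines a homomorphism on the free product. Put $\alpha=rY_w$ and $\beta=sy_b$. By (Y1), any product in which $\alpha$ or $\beta$ occurs twice is zero. Thus
\[
[1+\alpha,1+\beta]=(1-\alpha)(1-\beta)(1+\alpha)(1+\beta)=1+\alpha\beta-\beta\alpha=1+rsY_{wb}.
\]
By induction, $[x_{a_1}^{r_1},\dots,x_{a_t}^{r_t}]$ is sent to $1+r_1\cdots r_tY_{a_1\cdots a_t}$. Both relations of Definition~\ref{defK} are therefore respected.
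\end{proof}

\section{Cohen groups and natural coalgebra transformations}\label{coalgebras}

Let $G\subseteq A_n^R[k]$ be the set of those $f$ for which $\theta(f)$ is a coalgebra transformation. We show that $\rho$ maps $K_n^R(k)$ bijectively onto $G$.

If $uu'$ is admissible, let $\Sh(u,u')$ be the set of \emph{shuffles} of $u$ and $u'$, the words obtained by interleaving their letters while keeping the order within each.

\begin{lem}\label{shuffle}
An element $f$ lies in $G$ if and only if $f(\varnothing)=1$ and
\begin{equation}\label{sh}
f(u)f(u')=\sum_{w\in\Sh(u,u')}f(w)\qquad\text{whenever $uu'$ is admissible}.
\end{equation}
Moreover, the image of $\rho$ is contained in $G$.
\end{lem}

\begin{proof}
The condition $f(\varnothing)=1$ says that $\theta(f)$ preserves the counit. By naturality, compatibility with $\psi$ can be tested on the $v_S$ with $v_1,\dots,v_n$ a basis. Both $(\theta(f)\otimes\theta(f))\psi(v_S)$ and $\psi\theta(f)(v_S)$ are combinations of the $v_u\otimes v_{u'}$ with $uu'$ admissible of support $S$. By \eqref{psi}, the coefficient in the first is the left side of \eqref{sh}. Since each $v_a$ is primitive, the coefficient in the second is the right side.

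The element $1+ry_a$ satisfies \eqref{sh}, as both sides vanish when $u$ and $u'$ are nonempty. Also $G$ is closed under products. Indeed, $C(V)^{\otimes n}$ is cocommutative, so its comultiplication is a coalgebra map, and the convolution of two coalgebra maps into $T(V^{\otimes k})$ is a composite of coalgebra maps. Every element of $K_n^R(k)$ is a product of generators $x_a^r$, so the last assertion follows.
\end{proof}

Define $\lambda\colon G\to R^{\cL}$ by $\lambda(f)=(f(w))_{w\in\cL}$.

\begin{lem}\label{determined}
The function $\lambda$ is one-to-one.
\end{lem}

\begin{proof}
Suppose that $\lambda(f)=\lambda(f')$ but $f\ne f'$. Among the shortest words $w$ with $f(w)\ne f'(w)$, choose one whose smallest letter $a$ stands as far to the left as possible. This word is neither empty nor Lyndon, so $w=uau'$ with $u$ nonempty.

Apply \eqref{sh} to the pair $u$, $au'$. Both words are shorter than $w$, so the left side is the same for $f$ and $f'$. In every shuffle of $u$ and $au'$ other than $w$, the letter $a$ stands further to the left than in $w$, so $f$ and $f'$ agree there too. Hence $f(w)=f'(w)$, a contradiction.
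\end{proof}

\begin{lem}\label{identity}
The composite $\lambda\rho P$ is the identity of $R^{\cL}$.
\end{lem}

\begin{proof}
By Lemma~\ref{rho},
\[
\rho P\bigl((r_w)\bigr)=\prod_{w\in\cL}(1+r_wY_w)=1+\sum_{w\in\cL}r_wY_w+\cdots,
\]
where the omitted terms are multiples of products $Y_{w_1}\cdots Y_{w_j}$ with $j\ge2$, in the listed order. By (Y1) and (Y2), the only Lyndon monomial of $Y_w$ is $y_w$, with coefficient $1$. It remains to see that the omitted terms have no Lyndon monomials.

Let $a$ be the first letter of $w_j$. As the first letters weakly decrease, every letter of $w_1$ is at least $a$. If $a$ occurs in $w_1$, the product is zero. Otherwise each of its monomials contains $a$ but begins with a larger letter, and so is not Lyndon.
\end{proof}

\begin{thm}\label{thmK}
The representation $\rho$ is faithful and has image $G$. Hence
\[
e=\theta\rho\colon K_n^R(k)\lra\Coalg(C(-)^{\otimes n},T(-^{\otimes k}))
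\]
is an isomorphism of groups. Its inverse sends $\theta(f)$ to $\prod_{w\in\cL}x_w^{f(w)}$.
\end{thm}

\begin{proof}
By Lemma~\ref{identity}, $P$ is one-to-one and $\lambda$ is onto. By Lemmas~\ref{onto} and~\ref{determined}, both are bijections. So $\rho\colon K_n^R(k)\to G$ is a bijection with inverse $P\lambda$. Now apply Proposition~\ref{linear}.
\end{proof}

For example, if $k=1$ and $n=3$, then $\theta(f)$ corresponds to
\[
x_3^{f(3)}\cdot x_2^{f(2)}x_{23}^{f(23)}\cdot x_1^{f(1)}x_{12}^{f(12)}x_{13}^{f(13)}x_{123}^{f(123)}x_{132}^{f(132)}.
\]

\section{The James filtration and the groups $\Hlk{n}$}\label{james}

It remains to determine which transformations of $C(V)^{\otimes ln}$ descend to $J_n(V^{\otimes l})$. This is a question about linear maps only.

Define algebra homomorphisms $z_D$ and $p_D$ on the Cohen algebras by killing $y_w$ when $\supp w$ meets $D$ and, in the case of $p_D$, renumbering the remaining indices. Checking on generators shows that $\rho$ commutes with these maps. Let $\Llk{n}$ be the subalgebra of $A_{ln}^R[k]$ defined by equations \eqref{smash} and \eqref{equalizer}. Since $\rho$ is faithful with image $G$, it restricts to an isomorphism
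\begin{equation}\label{intersection}
\Hlk{n}\cong G\cap\Llk{n}.
\end{equation}

Define a natural surjection $q\colon C(V)^{\otimes ln}\to J_n(V^{\otimes l})$ as follows. If $S$ is a union of $t$ blocks, then $q$ is the order-preserving identification of $V_S$ with $(V^{\otimes l})^{\otimes t}$. On all other summands $q$ is zero. This is a coalgebra map, because the terms of \eqref{psi} that survive $q\otimes q$ are those in which both $S'$ and $S''$ are unions of blocks.

\begin{proposition}\label{descend}
The transformation $\theta(f)$ factors through $q$ if and only if $f\in\Llk{n}$. Consequently there is an isomorphism of algebras
\[
\Llk{n}\cong\Hom_R(J_n(-^{\otimes l}),T(-^{\otimes k})).
\]
\end{proposition}

\begin{proof}
Write $f=\sum_Sf_S$, where $f_S$ collects the words with support $S$. Let $\bar f_S$ be $f_S$ with its indices renumbered in order as $1,\dots,|S|$. Then $\bar f_S$ determines, and is determined by, the restriction of $\theta(f)$ to $V_S\cong V^{\otimes|S|}$. So $\theta(f)$ factors through $q$ exactly when
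\begin{itemize}
\item[(a)] $f_S=0$ unless $S$ is a union of blocks;
\item[(b)] $\bar f_S=\bar f_{S'}$ whenever $S$ and $S'$ are unions of equally many blocks.
\end{itemize}
For $i\in B_j$, the difference $z_{\{i\}}(f)-z_{B_j}(f)$ is the sum of those $f_S$ for which $S$ meets $B_j$ but omits $i$. Thus \eqref{smash} is equivalent to (a).

Assume (a). The equation $p_{B_j}(f)=p_{B_{j+1}}(f)$ says that $\bar f_S=\bar f_{S'}$ whenever $S$ is a union of blocks containing $B_{j+1}$ but not $B_j$, and $S'$ is obtained by replacing $B_{j+1}$ with $B_j$. Such moves take any union of $t$ blocks to $B_1\cup\dots\cup B_t$. Thus \eqref{equalizer} is equivalent to (b).

As $q$ is a natural surjection of coalgebras, the factorization is unique and natural, and composition with $q$ respects convolution. The isomorphism now follows from Proposition~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
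Let $n$ be finite. Part (1) is Theorem~\ref{thmK}. Since $q$ is a surjective coalgebra map, a linear map $h$ on $J_n(V^{\otimes l})$ is a coalgebra map if and only if $hq$ is one. So Proposition~\ref{descend} identifies $G\cap\Llk{n}$ with $\Coalg(J_n(-^{\otimes l}),T(-^{\otimes k}))$, and part (2) follows from \eqref{intersection}.

Under $\theta$, the projection $p_{\{n\}}$ is restriction to $C(V)^{\otimes(n-1)}\otimes1\subseteq C(V)^{\otimes n}$. The maps $q$ commute with the inclusions of tensor powers obtained in this way. Hence $p_{B_n}$ takes $\Hlk{n}$ to $\Hlk{n-1}$ and corresponds to restriction from $J_n$ to $J_{n-1}$. The groups $K_\infty^R(k)$ and $\Hlk{\infty}$ are the inverse limits along these projections. The coalgebras $C(V)^{\otimes\infty}$ and $J_\infty(V^{\otimes l})=T(V^{\otimes l})$ are the unions of the finite stages. A natural coalgebra map on such a union is a compatible sequence of natural coalgebra maps on the stages, so the case $n=\infty$ follows by taking inverse limits.
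\end{proof}

The same passage to the limit extends Propositions~\ref{linear} and~\ref{descend}, and the faithful representations $K_n^R(k)\to A_n^R[k]$ and $\Hlk{n}\to\Llk{n}$, to $n=\infty$.

\begin{rem}
We return to the condition printed in~\cite{GW}, for finite $n\ge1$. An element $g\in K_{ln}^R(k)$ is killed by every $p_{\{i\}}$ exactly when $f=\rho(g)$ has $f_S=0$ for all nonempty proper subsets $S$. Such an $f$ satisfies (a) and (b). So the literal definition gives the kernel of the restriction
\[
\Coalg(J_n(-^{\otimes l}),T(-^{\otimes k}))\lra\Coalg(J_{n-1}(-^{\otimes l}),T(-^{\otimes k})).
\]
This need not be isomorphic to the whole group. Take $R=\Z/2$, $k=l=1$ and $n=2$. Each element of $K_2^R$ is uniquely $x_2^rx_1^sx_{12}^t$. The literal condition is $r=s=0$ and gives a group of order $2$. The group $\Coalg(J_2(-),T(-))\cong\cH_2^R$ is given by $r=s$ and has order $4$.
\end{rem}

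\begin{thebibliography}{99}

\bibitem{Audoux} B. Audoux, \emph{A notion of pseudo-morphisms with applications to the study of polynomial maps and of link-homotopy groups of 2-string links}, arXiv:2611.20304.

\bibitem{CFL} K.-T. Chen, R. H. Fox and R. C. Lyndon, \emph{Free differential calculus. IV. The quotient groups of the lower central series}, Ann. of Math. (2) 68 (1958), 81--95.

\bibitem{Cohen} F. R. Cohen, \emph{On combinatorial group theory in homotopy}, Contemp. Math. 188 (1995), 57--63.

\bibitem{Darne} J. Darn\'e, \emph{Milnor invariants of braids and welded braids up to homotopy}, arXiv:1904.10677.

\bibitem{FMM} H. Frost, C. R. Mafra and L. Mason, \emph{A Lie bracket for the momentum kernel}, arXiv:2012.00519.

\bibitem{Graff} E. Graff, \emph{On braids and links up to link-homotopy}, arXiv:2210.01539.

\bibitem{GW} J. Grbi\'c and J. Wu, \emph{Natural transformations of tensor algebras and representations of combinatorial groups}, Algebr. Geom. Topol. 6 (2006), 2189--2228.

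\bibitem{GW2} J. Grbi\'c and J. Wu, \emph{Applications of combinatorial groups to Hopf invariant and the exponent problem}, Algebr. Geom. Topol. 6 (2006), 2229--2255.

\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. 3 (1990), 389--419.

\bibitem{Milnor} J. Milnor, \emph{Link groups}, Ann. of Math. (2) 59 (1954), 177--195.

\bibitem{Nakamura} H. Nakamura, \emph{Demi-shuffle duals of Magnus polynomials in a free associative algebra}, arXiv:2109.14070.

\bibitem{Radford} D. E. Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979), 432--454.

\bibitem{Ree} R. Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. (2) 68 (1958), 210--220.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{SW} P. Selick and J. Wu, \emph{On natural coalgebra decompositions of tensor algebras and loop suspensions}, Mem. Amer. Math. Soc. 148 (2000), no. 701.

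\bibitem{Wu} J. Wu, \emph{On combinatorial calculations for the James--Hopf maps}, Topology 37 (1998), 1011--1023.

\end{thebibliography}

\end{document}
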